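# The positive mass theorem for static causal fermion systems: sharp decay rate and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Finster–Platzer total mass of a critical measure, relative to a minimizing vacuum, equals the largest amount by which its action can be lowered. Hence the mass is non-negative, and it vanishes exactly for minimizers. In $k$ spatial dimensions this holds at decay $r^{-\tau}$ whenever $\tau>\max\{\frac{k-1}{3},\frac{k-2}{2}\}$, and this threshold is sharp for causal variational principles. For $k=3$ the threshold is $2/3$. The theorem therefore covers $1/r$ tails that violate the asymptotic closeness assumed in earlier results. A second version needs no smoothness.

## 1. Introduction and results

### 1.1 Setting

Let $\mathcal G$ be a measurable space, let $\mathcal L:\mathcal G\times\mathcal G\to[0,\infty)$ be symmetric and measurable, and fix $s>0$. For static causal fermion systems, $\mathcal G$ is a set of operators modulo time translations and $\mathcal L$ is the static $\kappa$-Lagrangian [FP, §3]. Write
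$$\mathcal L\rho(p)=\int\mathcal L(p,q)\,d\rho(q),\qquad \langle\rho,\sigma\rangle=\int\mathcal L\rho\,d\sigma,\qquad \ell_\rho=\mathcal L\rho-s .$$

A measure $\rho$ is *admissible* if it is $\sigma$-finite, $\rho(\mathcal G)=\infty$, $\mathcal L\rho$ is bounded, and $\ell_\rho=0$ $\rho$-almost everywhere. These are standing assumptions in [FP]. The last is the scalar part of the Euler–Lagrange (EL) equations. Throughout, $\mu$ (the vacuum) and $\tilde\mu$ are admissible, and we put $\ell=\ell_\mu$, $\tilde\ell=\ell_{\tilde\mu}$.

A *variation* of $\rho$ is a finite signed measure $\nu$ with $\rho+\nu\ge0$. Put
$$J_\rho(\nu)=2\int\ell_\rho\,d\nu+\langle\nu,\nu\rangle\in(-\infty,\infty].$$
This is well defined because $\nu_-\le\rho$. If $\nu(\mathcal G)=0$, it is the change of the causal action. Define the *action defect*
$$D(\rho)=\sup\{-J_\rho(\nu):\ \nu\text{ a variation of }\rho,\ \nu(\mathcal G)=0\}\in[0,\infty].$$
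Thus $\rho$ is a *minimizer* in the sense of [FP, FK] exactly when $D(\rho)=0$.

### 1.2 Previous results

Finster and Platzer [FP] call the two measures *asymptotically close* if $\ell\in L^1(\tilde\mu)$ and $\tilde\ell\in L^1(\mu)$. In that case they define the total mass as a limit of surface layer integrals and show that
$$\mathfrak M=\int\ell\,d\tilde\mu-\int\tilde\ell\,d\mu. \tag{1}$$
Their main result [FP, Theorem 1.9] assumes in addition smooth ends, a linearizable surface layer integral, and "$\kappa$-scalability". If a coupling constant is positive and a local energy condition holds, it gives $\mathfrak M\ge0$, with equality only if the energy density vanishes.

The best previous result is due to Finster and Kamran [FK]. They glue a finite piece of $\tilde\mu$ into a *minimizing* vacuum. This gives $\mathfrak M\ge0$ without $\kappa$-scalability or an energy condition, for asymptotically close measures whose surface layer integrals can be linearized at infinity. They also treat asymptotically aligned exhaustions and a quasilocal mass. The later papers [FKr, FGK] concern the Einstein equations and synthetic curvature.

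Three questions remain.

1. Asymptotic closeness is restrictive. Suppose $\ell\ge c\,\mathrm{dist}(\cdot,\operatorname{supp}\mu)^2$ near the support. Then a transversal displacement of size $r^{-\tau}$ in dimension $k$ is asymptotically close only if $\tau>k/2$. Does the mass exist, and is it non-negative, at the Newtonian rate $\tau=1$, $k=3$?
2. Linearizability is assumed. Which decay rate is really needed?
3. Relative to a minimizing vacuum, which measures have mass zero?

We answer all three.

### 1.3 Asymptotic flatness of order $\tau$

A *path* from $\mu$ to $\tilde\mu$ consists of a $\sigma$-finite measure space $(X,dx)$ and finite measures $\mu_x^a$ on $\mathcal G$, depending measurably on $(x,a)\in X\times[0,1]$, with the following properties:

- $\mu=\int\mu^0_x\,dx$ and $\tilde\mu=\int\mu_x^1\,dx$;
- the volumes $v_x(a)=\mu_x^a(\mathcal G)$ are uniformly bounded;
- $\mathcal L\mu_x^a(p)\le\Psi(p,x)$ for a measurable $\Psi$ with $\sup_p\int\Psi(p,x)\,dx<\infty$.

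The path is *affine* if $\mu_x^a=(1-a)\mu_x^0+a\mu_x^1$. The third property is then automatic. Affine paths always exist: take $X=(\mathcal G,\mu)\sqcup(\mathcal G,\tilde\mu)$, with $\mu_x^a=(1-a)\delta_x$ on the first copy and $a\delta_x$ on the second.

For any path put
$$K_{xy}(a,b)=\langle\mu_x^a,\mu_y^b\rangle,\qquad U_x(a)=\int\ell\,d\mu_x^a,\qquad \tilde U_x(a)=\int\tilde\ell\,d\mu_x^a,$$
$$m(x)=U_x(1)-\tilde U_x(0).$$
The function $m$ is bounded. Write $\mu_A=\int_A\mu_x^0\,dx$ and $\tilde\mu_A=\int_A\mu_x^1\,dx$. If $A\subset X$ has finite measure, symmetry of $\mathcal L$ gives
$$\int_A m\,dx=\langle\tilde\mu_A,\mu_{A^c}\rangle-\langle\mu_A,\tilde\mu_{A^c}\rangle-s\big(\tilde\mu_A(\mathcal G)-\mu_A(\mathcal G)\big). \tag{2}$$
This is the expression whose limit defines the mass in [FP, Definition 1.2]. For asymptotically close measures, $m\in L^1$ and $\int_X m=\mathfrak M$.

**Definition.** Let $k\ge1$ and $\tau\ge0$. We call $\tilde\mu$ *asymptotically flat of dimension $k$ and order $\tau$* if there are a path, a measurable function $r:X\to[1,\infty)$ and a symmetric measurable kernel $\Lambda\ge0$ on $X$ such that:

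- **(A1)** The set $\{R\le r<R+1\}$ has measure at most $CR^{k-1}$ for $R\ge1$, and $\int\Lambda(x,y)(1+|r_x-r_y|)^2\,dy\le C$ for all $x$.
- **(A2)** $K_{xy}$ and $v_x$ are $C^4$. Their derivatives of order $0\le j\le4$ are bounded by $\Lambda(x,y)\min(r_x,r_y)^{-j\tau}$ and $Cr_x^{-j\tau}$, respectively.
- **(A3)** $U_x'(0)$ and $\tilde U_x'(1)$ are integrable over $X$.

We then write $M(R)=\int_{\{r\le R\}}m\,dx$.

**The model case.** Suppose, as in [FP], that $\mu$ has an end $E\cong\mathbb R^k\setminus B$. Let
$$\mu=\mu_c+\mu|_E,\qquad \tilde\mu=\tilde\mu_c+F_*\big((1+\eta)\mu|_E\big).$$
Here the cores $\mu_c,\tilde\mu_c$ are finite measures, and $F(x)=\Phi_x(w(x))$, where $\Phi_x$ is a chart on the unit ball centered at $x$. Take $X=E\cup\{o\}$ with measure $\mu|_E+\delta_o$, put $r_x=1+|x|$ and $r_o=1$, and set
$$\mu_x^a=(1+a\eta(x))\,\delta_{\Phi_x(aw(x))},\qquad \mu_o^a=\cos^2(\tfrac{\pi a}2)\,\mu_c+\sin^2(\tfrac{\pi a}2)\,\tilde\mu_c .$$
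The bound $\Psi$ asks that the boundedness of $\mathcal L\mu$ be stable under these displacements.

Suppose that $\mathcal L$ and its first four derivatives in the charts are $O((1+|x-y|)^{-k-3})$, where core points count as $y=0$. Then (A1) holds, and (A2) follows from
$$|\eta(x)|+|w(x)|=O(|x|^{-\tau}).$$
The functions in (A3) vanish by the weak EL equations, tested with the velocity of the path. For $\tau>0$, after enlarging the cores, the same formulas make sense for $a\in[0,2]$.

### 1.4 New results

Put
$$\tau_k=\max\Big\{\frac{k-1}{3},\ \frac{k-2}{2}\Big\}.$$

**Theorem A.** *Let $D(\mu)<\infty$, and let $\tilde\mu$ be asymptotically flat of dimension $k$ and order $\tau>\tau_k$. Then the total mass*
$$\mathfrak M:=\lim_{R\to\infty}\frac1R\int_R^{2R}M(t)\,dt$$
*exists in $(-\infty,\infty]$, and*
$$\mathfrak M=D(\tilde\mu)-D(\mu). \tag{3}$$

*(i) If also $\tau>2(k-1)/5$, no averaging is needed: $M(R)\to\mathfrak M$.*

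*(ii) If also $\tau>k/4$ and the path extends to $a\in[0,2]$ with bounds of the same form, then $\mathfrak M<\infty$.*

This mass agrees with (1) for asymptotically close measures. For $k=3$ the three thresholds are $2/3$, $4/5$ and $3/4$, all below the Newtonian rate. For $k\ge4$, $\tau_k$ is the Bartnik–Chruściel threshold $(k-2)/2$ for the ADM mass [B, C].

A *cutoff* is a measurable $\phi:X\to[0,1]$ vanishing outside a set of finite measure. A sequence of cutoffs is *exhausting* if, for each $x$, $\phi_n(x)=1$ for all large $n$.

**Theorem B** (no smoothness). *Let $D(\mu)<\infty$ and let $\mu,\tilde\mu$ be asymptotically close. For an affine path put*
$$h_{xy}=\langle\mu_x^1-\mu_x^0,\mu_y^1-\mu_y^0\rangle,\qquad \mathcal E(\phi)=-\frac12\iint h_{xy}(\phi_x-\phi_y)^2\,dx\,dy .$$

*(i) Every exhausting sequence satisfies*
$$\big|\mathfrak M-\big(D(\tilde\mu)-D(\mu)\big)\big|\le\liminf_n\mathcal E(\phi_n).$$

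*(ii) If (A1) holds and $|h_{xy}|\le\Lambda(x,y)\min(r_x,r_y)^{2-k}$, then (3) holds.*

Part (ii) corresponds to the endpoint $\tau=(k-2)/2$. For $k\le2$ it requires no decay.

For a sharp cutoff, $\mathcal E(1_A)=-\langle\tilde\mu_A-\mu_A,\tilde\mu_{A^c}-\mu_{A^c}\rangle$. Under the volume constraint, this is exactly the difference between the non-negative surface layer integral of [FK] and (2). It is the quadratic term that linearization discards. So the argument of [FK] is the case $\mathcal E(1_{A_n})\to0$ of part (i), and there too we obtain the identity (3).

**Corollary** (positive mass and rigidity). *Let $\mu$ be a minimizer. Assume the hypotheses of Theorem A, or of B(ii), or of B(i) with $\liminf\mathcal E(\phi_n)=0$. Then*
$$\mathfrak M=D(\tilde\mu)\ge0,$$
*and $\mathfrak M=0$ if and only if $\tilde\mu$ is a minimizer. The mass is the same for all paths, radius functions and minimizing vacua satisfying these hypotheses.*

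This is (3) with $D(\mu)=0$.

**Theorem C** (sharpness). *There are bounded finite-range Lagrangians and measures $\mu,\tilde\mu$, with $\mu$ a minimizer, $\tilde\ell\ge0$, and $\tilde\mu$ asymptotically flat of dimension $k$ and order $\tau$, with the following properties.*

*(i) For any integer $k\ge1$ and $0\le\tau\le(k-1)/3$: $\limsup_{R\to\infty}M(R)<0$.*

*(ii) For any integer $k\ge3$ and $0<\tau<(k-2)/2$: the measures are asymptotically close, the path is affine, and $\mathfrak M<0$.*

*(iii) For $k=3$ and $\tau=1$: the measures are not asymptotically close, and $0<\mathfrak M<\infty$.*

Thus $\tau_k$ cannot be lowered, and the exponent in B(ii) is optimal for $k\ge3$. Part (iii) is a case covered by Theorem A and by neither [FP] nor [FK].

**Scope.** Like [FK], we use minimality of the vacuum in place of the energy condition and $\kappa$-scalability of [FP]. The examples are causal variational principles with specially constructed Lagrangians, and sharpness refers to this general class. We do not verify the hypotheses for regularized Dirac seas.

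**Method.** The cut-and-paste idea comes from [FK]. We glue in both directions, superpose an arbitrary variation, and interpolate along the path in a layer of optimized width. A Hermite interpolation identity cancels the quadratic and cubic bulk errors in that layer.

## 2. Gluing and the action defect

The first lemma is an elementary equivalence of ensembles; compare [FK, §3].

**Lemma 1.** *If $\rho$ is admissible, then $J_\rho(\nu)\ge-D(\rho)$ for every variation $\nu$, volume-preserving or not.*

*Proof.* Assume $J_\rho(\nu)<\infty$ and put $c=\nu(\mathcal G)$. The measure $\rho'=\rho-\nu_-$ is $\sigma$-finite and infinite. Choose sets $A_n$ with finite $\rho'(A_n)\to\infty$, and let $\beta_n=\rho'|_{A_n}/\rho'(A_n)$. For large $n$, $\nu-c\beta_n$ is a volume-preserving variation.

We have $\int\ell_\rho\,d\beta_n=0$ and $\sup\mathcal L\beta_n\le\sup\mathcal L\rho/\rho'(A_n)\to0$. Hence $J_\rho(\nu-c\beta_n)\to J_\rho(\nu)$. ∎

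Given a path and a cutoff, define the glued measure
$$\sigma_\phi=\int\mu_x^{\phi_x}\,dx=\mu+\nu_\phi,\qquad \nu_\phi=\int(\mu_x^{\phi_x}-\mu_x^0)\,dx .$$
Then $\nu_\phi$ is a variation of $\mu$, and $J(\phi):=J_\mu(\nu_\phi)$ is finite.

Let $\tilde J(\phi)$ be the same quantity for the reversed path $\mu_x^{1-a}$, which runs from $\tilde\mu$ to $\mu$. Reversal replaces $m$ by $-m$. It preserves $h$ and (A1)–(A3).

**Lemma 2.** *Let $D(\mu)<\infty$ and $\Delta=D(\tilde\mu)-D(\mu)$. Every exhausting sequence satisfies*
$$\liminf J(\phi_n)\ge\Delta,\qquad \liminf\tilde J(\phi_n)\ge-\Delta .$$

*Proof.* Let $\nu$ be a variation of $\tilde\mu$ with $J_{\tilde\mu}(\nu)<\infty$. Write $\nu_-=g\tilde\mu$ with $0\le g\le1$. Put
$$X_n=\{\phi_n=1\},\qquad e_n=g\,\tilde\mu_{X\setminus X_n},\qquad \nu_n=\nu+e_n=\nu_+-g\,\tilde\mu_{X_n}.$$
Since $\sigma_{\phi_n}\ge\tilde\mu_{X_n}$, we have $\sigma_{\phi_n}+\nu_n\ge0$. Lemma 1 gives
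$$-D(\mu)\le J_\mu(\nu_{\phi_n}+\nu_n)=J(\phi_n)+2\int(\mathcal L\sigma_{\phi_n}-s)\,d\nu_n+\langle\nu_n,\nu_n\rangle. \tag{4}$$

We have $e_n\le\nu_-$, and $e_n(\mathcal G)\to0$ by dominated convergence. Both $\mathcal Le_n$ and $|\mathcal L\sigma_{\phi_n}-\mathcal L\tilde\mu|$ are at most $\int_{X\setminus X_n}\Psi(\cdot,x)\,dx$, which tends to zero pointwise and boundedly. So the sum of the last two terms in (4) tends to $J_{\tilde\mu}(\nu)$. Therefore
$$\liminf J(\phi_n)\ge-J_{\tilde\mu}(\nu)-D(\mu).$$
Taking the supremum over $\nu$ proves the first inequality.

The second inequality is trivial if $D(\tilde\mu)=\infty$. Otherwise it is the first one for the reversed path. ∎

We record two identities. Put $W_{xy}(a,b)=\langle\mu_x^a-\mu_x^0,\mu_y^b-\mu_y^0\rangle=W_{yx}(b,a)$. Admissibility gives $U_x(0)=\tilde U_x(1)=0$ for almost every $x$. Hence
$$J(\phi)=2\int U_x(\phi_x)\,dx+\iint W_{xy}(\phi_x,\phi_y)\,dx\,dy, \tag{5}$$
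$$\tilde U_x(a)-\tilde U_x(0)=U_x(a)+\int W_{xy}(a,1)\,dy. \tag{6}$$

## 3. Proof of Theorem B

For an affine path, $U_x(a)=aU_x(1)$ and $W_{xy}(a,b)=ab\,h_{xy}$. Moreover,
$$\int|h_{xy}|\,dy\le\langle\mu_x^0+\mu_x^1,\mu+\tilde\mu\rangle\le C,$$
so the integrals below converge absolutely. By (6), $\int h_{xy}\,dy=-U_x(1)-\tilde U_x(0)$.

As in the IMS localization formula [CFKS, §3.1], insert $2\phi_x\phi_y=\phi_x^2+\phi_y^2-(\phi_x-\phi_y)^2$ into (5). This gives
$$J(\phi)=\int\big[(2\phi_x-\phi_x^2)\,U_x(1)-\phi_x^2\,\tilde U_x(0)\big]dx+\mathcal E(\phi).$$
By asymptotic closeness, $U_x(1)$ and $\tilde U_x(0)$ are integrable. Dominated convergence, applied to the path and its reverse, yields
$$J(\phi_n)=\mathfrak M+\mathcal E(\phi_n)+o(1),\qquad \tilde J(\phi_n)=-\mathfrak M+\mathcal E(\phi_n)+o(1).$$
Lemma 2 now proves (i).

For (ii), write $\operatorname{cl}(t)=\min(1,\max(0,t))$ and take $\phi_n=\operatorname{cl}(2-\log r/\log n)$. If $r_x\le r_y$, then
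$$|\phi_n(x)-\phi_n(y)|\le\frac{r_y-r_x}{r_x\log n}\,1_{\{r_x\le n^2\}} .$$
By symmetry and (A1),
$$|\mathcal E(\phi_n)|\le\frac{C}{(\log n)^2}\int_{\{r\le n^2\}}r^{-k}\,dx\le\frac{C}{\log n}\to0. \qquad ∎$$

## 4. The nonlinear gluing estimate

Assume (A1)–(A3). Put $\Omega_{xy}=\min(r_x,r_y)^{-\tau}$ and, for $i=3,4$,
$$q_i(x)=|U_x'(0)|+|\tilde U_x'(1)|+r_x^{-i\tau}+\int\Lambda(x,y)\,\Omega_{xy}^i\,dy .$$
Define
$$E_j(\phi)=\iint\Lambda\,\Omega^{4-j}|\phi_x-\phi_y|^j\,dx\,dy,\qquad \mathrm{Err}(\phi)=E_2(\phi)+E_1(\phi)+\int_{\{\phi\notin\{0,1\}\}}q_4\,dx .$$
These quantities are unchanged by reversing the path. Let $P(t)=3t^2-2t^3$.

**Lemma 3.** *We have $|m|\le Cq_3$ almost everywhere, and every cutoff satisfies*
$$\Big|J(\phi)-\int P(\phi)\,m\,dx\Big|\le C\,\mathrm{Err}(\phi). \tag{7}$$
*If the path extends to $[0,2]$, then (7) also holds for cutoffs with values in $[0,2]$.*

*Proof.* Let $I$ be $[0,1]$ or $[0,2]$, as appropriate. Since $U_x(a)=\int K_{xy}(a,0)\,dy-s\,v_x(a)$, we have $U_x\in C^4(I)$ and $|U_x^{(i)}|\le Cq_i(x)$ for $i=3,4$. Evaluating (6) and its derivative at $a=1$ gives
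$$m(x)=2U_x(1)+\int W_{xy}(1,1)\,dy,\qquad \tilde U_x'(1)=U_x'(1)+\int\partial_1W_{xy}(1,1)\,dy. \tag{8}$$

The derivatives of $W_{xy}$ of order $j\le4$ are bounded by $4\Lambda\Omega^j$, and $W_{xy}$ vanishes on both axes. We can therefore write
$$W_{xy}(a,b)=c_{xy}\,ab+Z_{xy}(a,b),$$
where the Taylor polynomial of degree two of $Z_{xy}$ at the origin is zero. By Taylor's theorem,
$$\|Z_{xy}\|_{C^1(I^2)}\le C\Lambda\Omega^3,\qquad \|D^4Z_{xy}\|_\infty\le C\Lambda\Omega^4. \tag{9}$$

From (8),
$$m(x)-U_x'(0)-\tilde U_x'(1)=\big[2U_x(1)-U_x'(0)-U_x'(1)\big]+\int(Z_{xy}-\partial_1Z_{xy})(1,1)\,dy .$$
The bracket is at most $C\|U_x'''\|_\infty$ in absolute value, by the trapezoidal rule. With (9) this proves $|m|\le Cq_3$.

For (7), put $\alpha(t)=t(1-t)^2$ and $\beta(t)=t^2(t-1)$. For $g\in C^4(I)$ with $g(0)=0$, let
$$\mathcal Hg(t)=g(t)-P(t)g(1)-\alpha(t)g'(0)-\beta(t)g'(1).$$
This is the error of cubic Hermite interpolation at $0$ and $1$, so
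$$|\mathcal Hg(t)|\le\tfrac1{24}\,t^2(1-t)^2\,\|g^{(4)}\|_\infty. \tag{10}$$
For a function of two variables, let
$$\mathcal RW(a,b)=W(a,b)-\tfrac12\big(P(a)+P(b)\big)W(1,1)-\beta(a)\,\partial_1W(1,1)-\beta(b)\,\partial_2W(1,1).$$
Equations (5) and (8) and the symmetry of $W$ give the exact identity
$$\begin{aligned}J(\phi)-\int P(\phi)\,m\,dx={}&2\int\big[\alpha(\phi_x)U_x'(0)+\beta(\phi_x)\tilde U_x'(1)+\mathcal HU_x(\phi_x)\big]dx\\&+\iint\mathcal RW_{xy}(\phi_x,\phi_y)\,dx\,dy .\end{aligned}$$
All terms converge absolutely, by (A1) and because $\phi$ vanishes outside a set of finite measure.

The first integrand vanishes where $\phi_x\in\{0,1\}$ and is bounded by $Cq_4(x)$ elsewhere.

For the second, the identity $\frac12P(t)+\beta(t)=\frac12t^2$ shows that $\mathcal R$ maps the function $ab$ to $-\frac12(a-b)^2$. So $c_{xy}\,ab$ contributes at most $CE_2(\phi)$.

By (9),
$$|\mathcal RZ_{xy}(a,b)-\mathcal RZ_{xy}(a,a)|\le C\Lambda\Omega^3|a-b|,$$
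which contributes at most $CE_1(\phi)$.

Finally, $\mathcal RZ_{xy}(a,a)=\mathcal Hg(a)$ for $g(t)=Z_{xy}(t,t)$. By (9) and (10), this is bounded by $C\Lambda\Omega^4$ and vanishes for $a\in\{0,1\}$. Its contribution is bounded by a multiple of the last term of $\mathrm{Err}(\phi)$. ∎

## 5. Proof of Theorem A

For $R\ge2$ and $1\le d\le R$, put
$$\chi_{R,d}=\operatorname{cl}\Big(\frac{R+d-r}{d}\Big),\qquad \phi_{R,d}=P^{-1}\circ\chi_{R,d},$$
where $P^{-1}$ is the inverse of $P:[0,1]\to[0,1]$. By Fubini's theorem,
$$\int P(\phi_{R,d})\,m\,dx=\frac1d\int_R^{R+d}M(t)\,dt=:\overline M(R,d).$$

**Lemma 4.** *Let $\tau>(k-2)/2$. As $R\to\infty$, uniformly for $1\le d\le R$,*
$$\int_{\{R\le r\le R+d\}}q_i\,dx\le C\,d\,R^{k-1-i\tau}+o(1)\qquad(i=3,4), \tag{11}$$
$$\mathrm{Err}(\phi_{R,d})\le CR^{k-1}\Big(\frac{\log R}{d}\,R^{-2\tau}+R^{-3\tau}+d\,R^{-4\tau}\Big)+o(1). \tag{12}$$

*Proof.* By (A1) and $2\tau>k-2$,
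$$\int_{\{|r_y-r_x|\ge t\}}\Lambda(x,y)\,dy\le\frac{C}{(1+t)^2},\qquad \varepsilon_R:=R^{-2}\int_{\{r\le R\}}r^{-2\tau}\,dx\to0. \tag{13}$$

In (11), the terms from (A3) contribute $o(1)$. The shell has measure at most $CdR^{k-1}$. So $r_x^{-i\tau}$ and the pairs with $r_y\ge R/2$ contribute at most $CdR^{k-1-i\tau}$. For the pairs with $r_y<R/2$, integrate first in $x$ and use (13). They contribute at most $C\varepsilon_R$. This proves (11).

It remains to bound $E_1$ and $E_2$. Write $\chi=\chi_{R,d}$ and $\phi=\phi_{R,d}$. On $[0,1]$ we have $P'\ge2\sqrt{P(1-P)}$, so
$$(P^{-1})'(u)\le\frac1{2\sqrt u}+\frac1{2\sqrt{1-u}} .$$
Hence
$$|\phi_x-\phi_y|\le|\sqrt{\chi_x}-\sqrt{\chi_y}|+|\sqrt{1-\chi_x}-\sqrt{1-\chi_y}|.$$
For real $z,z'$,
$$\big|\sqrt{z_+}-\sqrt{z'_+}\big|\le\min\Big(\sqrt{|z-z'|},\ \frac{|z-z'|}{\sqrt{|z|}}\Big)\le\sqrt2\,\frac{1+|z-z'|}{\sqrt{1+|z|}} .$$
Let $t_x$ be the distance from $r_x$ to the two-point set $\{R,R+d\}$. Applying the last inequality with $z=R+d-r_x$ and with $z=r_x-R$ gives
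$$|\phi_x-\phi_y|\le C\,\frac{1+|r_x-r_y|}{\sqrt{d(1+t_x)}} .$$

For $j=1,2$, put $G_j(x)=\int\Lambda|\phi_x-\phi_y|^j\,dy$. Then (A1) gives $G_j(x)\le C(d(1+t_x))^{-j/2}$. If $r_x<R$, then (13) also gives $G_j(x)\le C(1+t_x)^{-2}$.

Restricting by symmetry to $r_x\le r_y$, we get
$$E_j(\phi)\le2\int_{\{r\le R+d\}}r_x^{-(4-j)\tau}\,G_j(x)\,dx .$$
The region $r<R/2$ contributes at most $C\varepsilon_R$. Summing over unit shells, the rest is at most
$$CR^{k-1-(4-j)\tau}\Big(\sum_{0\le n\le d}\big(d(1+n)\big)^{-j/2}+\sum_{n\ge d}n^{-2}\Big).$$
The bracket is $O(d^{-1}\log R)$ for $j=2$ and $O(1)$ for $j=1$. With (11) for $i=4$, this proves (12). ∎

**Proof of (3).** Let $\Delta=D(\tilde\mu)-D(\mu)$. Suppose that $R_n\to\infty$ and that $\phi_n=\phi_{R_n,d_n}$ satisfies $\mathrm{Err}(\phi_n)\to0$. Lemma 3, applied to the path and its reverse, gives
$$J(\phi_n)=\overline M(R_n,d_n)+o(1),\qquad \tilde J(\phi_n)=-\overline M(R_n,d_n)+o(1).$$
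By Lemma 2,
$$\overline M(R_n,d_n)\to\Delta. \tag{14}$$

Now divide $[R,2R]$ into $\lfloor R^{1-\min(\tau,1)}\rfloor$ intervals of equal length $d\asymp R^{\min(\tau,1)}$. By (12), the error for each interval is, uniformly, at most
$$CR^{k-1-3\tau}\log R+o(1)\quad(\tau\le1),\qquad CR^{k-2-2\tau}\log R+o(1)\quad(\tau\ge1).$$
Both bounds tend to zero because $\tau>\tau_k$. By (14), the smallest and the largest of the averages of $M$ over these intervals tend to $\Delta$. So does their mean, which is $\frac1R\int_R^{2R}M$.

**Proof of (i).** Take $d=R^{\min(\tau/2,1)}$. By $|m|\le Cq_3$ and (11),
$$|M(R)-\overline M(R,d)|\le C\,d\,R^{k-1-3\tau}+o(1).$$
Both this bound and the bound (12) are at most
$$CR^{k-1-5\tau/2}\log R+o(1)\quad(\tau\le2),\qquad CR^{k-2-2\tau}\log R+o(1)\quad(\tau\ge2).$$
These tend to zero, so (14) gives $M(R)\to\Delta$.

**Proof of (ii).** We follow the path beyond $\tilde\mu$, using $P(2)=-4$, and then iterate as in Widman's hole-filling argument [W].

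Fix $\theta\in(1,2]$ with $\theta^k<5$. For large $R$ put
$$\phi_R=\phi_{R,(\theta-1)R},\qquad N(R)=\overline M(R,(\theta-1)R).$$
Since $\tau>\max(\tau_k,k/4)$, (12) gives $\mathrm{Err}(\phi_R)\to0$. Hence $N(R)\to\mathfrak M$.

Define $\Theta:[0,1]\to[0,1]$ by $3\Theta(t)^2+2\Theta(t)^3=5P(t)$. Equivalently,
$$\Theta\sqrt{3+2\Theta}=t\sqrt{15-10t},$$
which shows that $\Theta$ is Lipschitz. Put $\psi=\phi_{\theta R}+\Theta\circ\phi_R$, which takes values in $[0,2]$. We have $\phi_{\theta R}=1$ wherever $\phi_R\ne0$, and $P(1+u)=1-3u^2-2u^3$. Therefore
$$P(\psi)=P(\phi_{\theta R})-5P(\phi_R).$$

Next, $E_j(\psi)\le C(E_j(\phi_{\theta R})+E_j(\phi_R))$. Also $q_4\in L^1(X)$, because
$$\iint\Lambda\,\Omega^4\le C\int r^{-4\tau}\,dx<\infty .$$
So $\mathrm{Err}(\psi)$ stays bounded as $R\to\infty$. Lemmas 1 and 3 give, for all large $R$,
$$-D(\mu)\le J(\psi)\le N(\theta R)-5N(R)+C .$$
Iterating yields $N(R)\le5^{-n}N(\theta^nR)+C'$, with $C'$ independent of $n$ and $R$. Since $m$ is bounded, $|N(\theta^nR)|\le C\theta^{nk}R^k$. Letting $n\to\infty$ gives $N(R)\le C'$, so $\mathfrak M<\infty$. ∎

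## 6. Proof of Theorem C

We use one criterion for minimality. Let $\rho$ be admissible, and let $\mathcal L=\mathcal L'+\mathcal L''$ with bounded, symmetric, non-negative kernels. Suppose that:

- $\mathcal L'$ is positive semidefinite;
- $\mathcal L'\rho\ge s$, with equality $\rho$-almost everywhere;
- $\mathcal L''=0$ almost everywhere for $\rho\otimes\rho$.

Then $\ell_\rho\ge0$, and $\rho$ is a minimizer, because every variation satisfies
$$J_\rho(\nu)=2\int(\mathcal L'\rho-s)\,d\nu_++\langle\nu,\nu\rangle_{\mathcal L'}+\langle\rho+\nu,\rho+\nu\rangle_{\mathcal L''}\ge0. \tag{15}$$

### (i) The threshold $(k-1)/3$

Let $L_0=\zeta*\zeta$, where $\zeta\in C_c^\infty(\mathbb R^k)$ is radial, non-negative and non-zero. Put
$$s=\int L_0,\qquad r_x=\sqrt{1+|x|^2},\qquad \omega_x=r_x^{-\tau}.$$
On $\mathcal G=\mathbb R^k\times(-1,3)$ define
$$\mathcal L\big((x,u),(y,v)\big)=L_0(x-y)\Big[1+\omega_x\omega_y\Big(\frac u{\omega_x}-\frac v{\omega_y}\Big)^2e^{(r_x-r_y)(u-v)}\Big].$$
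This kernel is smooth, symmetric and non-negative. It is bounded because $\omega_x/\omega_y$ and $|r_x-r_y|$ are bounded where $L_0(x-y)\neq0$.

Take $X=\mathbb R^k$ with Lebesgue measure and $\mu_x^a=\delta_{(x,a\omega_x)}$. This defines $\mu$ and $\tilde\mu$. Both are minimizers, by (15) with $\mathcal L'=L_0(x-y)$. Moreover,
$$K_{xy}(a,b)=L_0(x-y)\big[1+\omega_x\omega_y(a-b)^2e^{(r_x-r_y)(a\omega_x-b\omega_y)}\big].$$
So the path conditions, (A1) and (A2) hold with $\Psi$ and $\Lambda$ multiples of $L_0$. Condition (A3) holds because $U_x'(0)=\tilde U_x'(1)=0$.

We have $m(x)=\int(K_{xy}(1,0)-K_{xy}(0,1))\,dy$, and the integrand is antisymmetric in $x,y$. Thus
$$\begin{aligned}M(R)&=\iint_{r_x\le R<r_y}L_0(x-y)\,\omega_x\omega_y\big[e^{-(r_y-r_x)\omega_x}-e^{(r_y-r_x)\omega_y}\big]\\&\le-\iint_{r_x\le R<r_y}L_0(x-y)\,\omega_x\omega_y^2\,(r_y-r_x).\end{aligned}$$
The function $L_0$ has a positive lower bound on some ball $B_\delta(0)$. For large $R$, the pairs with $r_x\le R<r_y$, $|x-y|<\delta$ and $r_y-r_x\ge\delta/4$ have measure at least $cR^{k-1}$. Hence
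$$M(R)\le-c'R^{k-1-3\tau},$$
which proves (i).

For $\tau>\tau_k$ the same construction gives two distinct minimizers, whose relative mass is zero by Theorem A. So the rigidity conclusion cannot in general be strengthened to $\tilde\mu=\mu$.

### Lattice notation

On $X=\mathbb Z^k$, $k\ge3$, use counting measure and $r_x=1+|x|$. Let $A$ be the adjacency matrix and $e$ the indicator of the origin.

Let $G>0$ be the lattice Green function, so that $(2k-A)G=e$. It satisfies $G_x=c_k|x|^{2-k}+O(|x|^{-k})$ with $c_k>0$ [LL, Theorem 4.3.1]. By the maximum principle, $\sup_{x\ne0}G_x<G_0$.

For $\gamma\ge4k$, the matrix $B=\gamma I+A$ is positive definite, with row sums $s:=\gamma+2k$. By the Neumann series, $g=B^{-1}e$ decays exponentially.

### (ii) The threshold $(k-2)/2$

Put $\omega_x=r_x^{-\tau}$. Let $H^0$ be the symmetric matrix with quadratic form
$$(p,H^0p)=\sum_{\text{edges }xy}\omega_x\omega_y\Big(\frac{p_x}{\omega_x}-\frac{p_y}{\omega_y}\Big)^2 .$$
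Its off-diagonal part is $-A$, its diagonal is bounded, and $H^0\omega=0$.

For finitely supported $p$, put $z=p/\omega$. Then
$$p_0=z_0=\sum_{\text{edges }xy}(G_x-G_y)(z_x-z_y).$$
By Cauchy–Schwarz,
$$p_0^2\le C\,(p,H^0p)\sum_xr_x^{2-2k+2\tau}.$$
The last sum is finite because $2\tau<k-2$. So $H=H^0-\epsilon\,ee^T$ is positive semidefinite for small $\epsilon>0$, and $H\omega=-\epsilon e$.

Fix $\gamma\ge\max(4k,\sup_xH^0_{xx})$, so that $|H_{xy}|\le B_{xy}$. On $\mathcal G=\mathbb Z^k\times\{\pm1\}$ put
$$\mathcal L\big((x,u),(y,v)\big)=B_{xy}+uvH_{xy}.$$
This kernel is non-negative and positive semidefinite. With $\vartheta=(1-\epsilon g_0)^{-1}$, define
$$\mu\{(x,u)\}=\tfrac12,\qquad \tilde\mu\{(x,u)\}=\tfrac12\big(1+\vartheta\epsilon g_x+u\vartheta\omega_x\big).$$
The $\tilde\mu$-weight of $(0,-1)$ is zero. All other weights are positive for small $\epsilon$, since $\omega_x\le2^{-\tau}$ for $x\ne0$. Direct computation gives
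$$\ell\equiv0,\qquad \tilde\ell(x,u)=\vartheta\epsilon\,(1-u)\,e_x .$$
Both measures are therefore admissible, and both are minimizers by (15). They are asymptotically close, and (1) gives
$$\mathfrak M=-\vartheta\epsilon<0 .$$

Take the affine path between the restrictions of the measures to the fibres $\{x\}\times\{\pm1\}$. The total variation of $\mu_x^1-\mu_x^0$ is $O(\omega_x)$, which gives (A2) with $\Lambda$ a multiple of $B$. Conditions (A1) and (A3) are immediate. This proves (ii).

### (iii) Positive mass with a Newtonian tail

Let $k=3$, $B=12I+A$ and $H=6I-A$. Put
$$f=1-\epsilon g,\qquad w=\epsilon G/f .$$
For small $\epsilon>0$ we have $f\ge\frac12$, $0<w<\frac12$ and $w_*:=\sup_{x\ne0}w_x<w_0$.

Choose $V\in C_c^\infty((w_*,1))$ with $V\ge0$ and
$$f_0V(w_0)^2=\epsilon(1-w_0),\qquad f_0V(w_0)V'(w_0)=-\epsilon .$$
On $\mathcal G=\mathbb Z^3\times(-1,1)$ define the translation-invariant Lagrangian
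$$\mathcal L\big((x,u),(y,v)\big)=B_{xy}+uvH_{xy}+\delta_{xy}\big[\lambda(u-v)^2+V(u)V(v)\big],$$
where $\lambda>0$ is chosen below. Take the path
$$\mu_x^a=(1-a\epsilon g_x)\,\delta_{(x,aw_x)},\qquad a\in[0,2].$$

By (15) with $\mathcal L'=B_{xy}+uvH_{xy}$, the measure $\mu$ is a minimizer. Using $Bg=e$ and $H(fw)=\epsilon e$, we find
$$\ell(x,u)=\lambda u^2,\qquad \tilde\ell(x,u)=\epsilon(u-1)e_x+f_x\big[\lambda(u-w_x)^2+V(u)V(w_x)\big].$$

For $x\ne0$, this gives $\tilde\ell(x,u)=\lambda f_x(u-w_x)^2$. For $x=0$, the function $\epsilon(u-1)+f_0V(w_0)V(u)$ has a double zero at $w_0$, so it is at least $-C(u-w_0)^2$. For large $\lambda$ we therefore have $\tilde\ell\ge0$, with equality on $\operatorname{supp}\tilde\mu$.

Since $w_x\asymp1/r_x$, the measure $\tilde\mu$ is asymptotically flat of order $1$, with $U_x'(0)=\tilde U_x'(1)=0$. The measures are not asymptotically close, because
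$$\int\ell\,d\tilde\mu=\lambda\sum_xf_xw_x^2=\infty .$$
On the other hand,
$$m(x)=f_x\,\ell(x,w_x)-\tilde\ell(x,0)=\epsilon\,e_x .$$
Hence $\mathfrak M=\epsilon>0$, and Theorem A gives $D(\tilde\mu)=\epsilon$. ∎
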